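# The length of algebraic groups over perfect fields and the depth of simple real groups

Claude

*Autonomous unpublished manuscript*

## Abstract

The length and the depth of a connected algebraic group are the largest and the smallest number of steps in a descent to the trivial group through maximal connected subgroups. Sercombe computed the length of real algebraic groups and proved that a simple real group has depth at most 9, leaving the exact depth open in four classical families. We determine the depth in all four. In particular the value 9 is attained, and we list the groups that attain it. We also extend the length formula to every perfect field, by an argument that needs no classification.

## 1 Introduction

Let $G$ be a connected linear algebraic group over a perfect field $k$. A *subgroup* will always be a smooth connected closed $k$-subgroup. A chain $G=G_0>G_1>\dots>G_t=1$ is *unrefinable* if every term is a maximal subgroup of its predecessor. The largest possible $t$ is the *length* $l(G)$, and the smallest is the *depth* $\lambda(G)$.

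Both invariants come from finite group theory. Burness, Liebeck and Shalev carried them over to algebraically closed fields [3] and to compact Lie groups [4]. Sercombe [10] treated $k=\mathbb R$. He reduced the length of a reductive group to that of its anisotropic kernel, and proved that $\lambda(G)\le 9$ for simple $G$. Up to isogeny, he found the depth of every simple real group outside the families

$$SO^*(2m)\ (m\ge5),\quad Sp(p,q)\ (p\ge2),\quad SO(p,q)\ (p\ge q+3),\quad SU(p,q)\ (p\ge q+2),\tag{1.1}$$

where $p\ge q\ge1$. Inside these families he obtained only bounds, except for some groups of real rank one. We know of no later improvement of either result.

Let $s(G)$ be the $k$-rank of $G/R(G)$. For reductive $G$, let $S$ be a maximal $k$-split torus, and let $\Phi$ and $\Phi_0$ be the root systems of $G$ and $C_G(S)$. Let $Z$ be the central torus of $C_G(S)$, and let $c(G)$ be the composition length of the Galois module $X_*(Z)\otimes\mathbb Q$.

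**Theorem 1.** Let $G$ be a connected linear algebraic group over a perfect field, with minimal parabolic subgroup $P$. Then $l(G)=s(G)+l(P)$. If $G$ is reductive then
$$l(G)=|\Phi^+|-|\Phi_0^+|+s(G)+c(G)+l\big(C_G(S)'\big).$$

If $k$ is algebraically closed or $k=\mathbb R$ then $c(G)=\dim Z$, and we recover Theorem 1 of [3] and Theorem 1 of [10]. The last term vanishes for quasisplit groups, in particular over finite fields.

For the depth we take $k=\mathbb R$. We work up to isogeny, written $\sim$. For signatures $x=(a,b)$ and $y=(c,d)$ put
$$n_x=a+b,\qquad \delta_x=|a-b|,\qquad x\otimes y=(ac+bd,\ ad+bc).$$
We identify $SO(a,b)$ with $SO(b,a)$, and similarly for $SU$ and $Sp$. An integer is *good* if it is odd and different from 7.

Let $G$ be a classical real group with natural complex module $V$. We write $H\prec G$ if $H$ is a simple maximal subgroup with $\dim H>3$, and $H(\mathbb C)$ is irreducible on $V$ but is neither $SO(V)$ nor $Sp(V)$. Such pairs are described by highest weights in §2.1.

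Let $\mathcal D=\{14,48,64,168,182,286,\dots\}$ be the set of even degrees of the irreducible modules of $B_3$ whose highest weight is not a multiple of $\omega_3$, and of $G_2$ whose highest weight is not a multiple of $\omega_1$. We use Bourbaki's labelling.

**Theorem 2.** Let $G$ be one of the groups (1.1). Then $\lambda(G)$ is the minimum of the number $\mu(G)$ in Table 1 and the values with which $G$ occurs in Table 2.

Every depth appearing in Table 2 is that of a smaller group. Together with [10], Theorem 2 therefore gives the depth of every simple real algebraic group.

**Table 1. The generic depth. Use the first line that applies; semicolons separate alternatives.**

| $G$ | Condition | $\mu(G)$ |
|---|---|---|
| $SO^*(2m)$ | $m$ good | 5 |
| | otherwise | 6 |
| $Sp(p,q)$ | $q=1$; $q=p$ | 5 |
| | otherwise | 6 |
| $SO(p,q)$ | $q=1$ and $p$ good; $(p,q)=(4,1)$ | 4 |
| | $q=1$; $p-q=3$; $q\le3$ and $p$ good; $(p,q)=(6,2)$ | 5 |
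| | $q\le3$; $p-q=4$; $q=4$ and $p$ good; $p,q$ both good; $p=2q$ and $q$ good; $(p,q)=(13,7)$ | 6 |
| | $q=7$ and $p\ge14$ even | 8 |
| | otherwise | 7 |
| $SU(p,q)$ | $(p,q)=(3,1)$ | 4 |
| | $p-q=2$ | 5 |
| | $p,q$ both even | $\mu(Sp(p/2,q/2))+1$ |
| | otherwise | $\mu(SO(p,q))+1$ |

**Table 2. Corrections to the generic depth.**

| Row | $G$ | Condition | Value |
|---|---|---|---|
| S | $SO^*(2m)$, $Sp(p,q)$ | $H\prec G$ | $\lambda(H)+1$ |
| O1 | $SO(x+y)$ | $H\prec SO(x)$, $n_y\ge0$ | $\lambda(H)+1+n_y$ |
| O2 | $SO(2x)$ | $SO(x)$ or $SU(x)$ has depth 4 | 6 |
| O3 | $SO(x\otimes x)$ | $SO(x)$ has depth 4 | 6 |
| O4 | $SO(x+y)$, $SO(x\otimes y)$ | $H\prec SO(x)$, $\lambda(H)=3$, and $SO(y)$ is isogenous to $H$ or to a maximal subgroup of $H$ of type $A_1$ | 6 |
| O5 | $SO(p,7)$ | $p\in\mathcal D$ | 7 |
| U0 | $SU(x)$ | | $\lambda(SO(x))+1$ |
| U0 | $SU(2x)$ | | $\lambda(Sp(x))+1$ |
| U1 | $SU(x+y)$ | $H\prec SU(x)$, $n_y\ge0$ | $\lambda(H)+1+2n_y$ |
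| U2 | $SU(x\otimes x)$ | | $\lambda(SU(x))+2$ |
| U3 | $SU(x\otimes y)$ | $SU(y)\prec SU(x)$ | $\lambda(SU(y))+3$ |
| U4 | $SU(x+(1,1))$, $SU(x+(2,1))$ | $SU(2,1)\prec SU(x)$ | 7 |
| U5 | $SU(x\otimes y)$ | $SU(2,1)\prec SU(x)$ and $SU(2,1)\prec SU(y)$ | 7 |
| U6 | $SU(x\otimes(2,1))$ | $H\prec SU(x)$, and $SU(2,1)$ is maximal in $H$ | 7 |

The next result shows that the bound 9 is sharp. It also shows that Table 2 cannot be dispensed with, although it rarely matters.

**Theorem 3.**

(i) A simple real algebraic group has depth 9 if and only if it is isogenous to $SU(p,7)$, where $p\ge16$ is even and $p\notin\mathcal D\cup\{22,28\}$.

(ii) Let $q\ge1$ and $\delta=p-q\ge2$. Then $SU(p,q)$ has depth 4 if and only if $(p,q)=(3,1)$, or $p+q=\delta|\delta^2-t^2|$ for some integer $t\ge1$ with $t+\delta$ odd.

(iii) The number of groups (1.1) with $\dim V\le N$ has order $N^2$. The number of them with $\lambda(G)\ne\mu(G)$ is $N^{2/3+o(1)}$.

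For example, $SU(16,7)$ has depth 9. The group $SU(25,20)$ has depth 4, although its generic depth is 8.

## 2 Preliminaries

In §2.1 we describe the maximal subgroups of the real classical groups. In §2.2 and §2.3 we collect the tools for length and for depth.

We write $A_c=SU(2)$ and $A_s=SL_2(\mathbb R)$. For a non-compact simple real group $X$, let $K_X$ be a maximal compact subgroup (connected, by our convention). It is maximal in $X$ (Proposition 2.10 of [10]) and contains a conjugate of every compact subgroup.

### 2.1 Maximal subgroups of real classical groups

A maximal subgroup of a simple group is parabolic or reductive [2]. Put $h_m=\big(\binom{m+1}2,\binom m2\big)$.

**Theorem 2.1** (Dynkin [5], Taufik [11], Komrakov [8]; compare Theorem 2.6 of [10]). Let $G$ be a simple group in the first column of Table 3, and let $M$ be a reductive maximal subgroup. Then either $M(\mathbb C)$ is simple and irreducible on $V$ and is neither $SO(V)$ nor $Sp(V)$, or $M$ is listed in Table 3.

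**Table 3.** Here $z=(p,q)$, and $\mathbb T$ is the circle group.

| $G$ | $M$ |
|---|---|
| $SO(z)$, $n_z\ge5$ | $SO(x)\times SO(y)$ with $z=x+y$, or with $z=x\otimes y$ and both factors simple; $U(z/2)$; $Sp(x)\times Sp(y)$ with $z=4(x\otimes y)$; $SO_m(\mathbb C)$ or $Sp_m(\mathbb C)$ with $z=h_m$; if $p=q$, also $SO_p(\mathbb C)$ and further tensor products, which are not simple |
| $SU(z)$, $p\ne q$ | $SU(x)\times SU(y)\times\mathbb T$ with $z=x+y$; $SU(x)\times SU(y)$ with $z=x\otimes y$; $SO(z)$; $Sp(z/2)$; $SL_m(\mathbb C)$ with $z=h_m$ |
| $Sp(z)$ | $Sp(x)\times Sp(y)$ with $z=x+y$; $U(z)$; $Sp(x)\times SO(y)$ with $z=x\otimes y$, $n_y\ge3$; if $p=q$, also $Sp_{2p}(\mathbb C)$ and $Sp_{2a}(\mathbb R)\times SO^*(2b)$ with $b\ge2$ |
| $SO^*(2m)$ | $SO^*(2a)\times SO^*(2b)$ or $U(a,b)$ with $a+b=m$; $SO_m(\mathbb C)$; $Sp_{2a}(\mathbb R)\times Sp(x)$ with $m=2an_x$; $SO^*(2b)\times SO(x)$ with $b\ge2$, $n_x\ge3$ |

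We call $SO(p-1,q)$ and $SO(p,q-1)$ the *neighbours* of $SO(p,q)$.

We need the converse for some of these subgroups. A subgroup is maximal if its complexification is. By [5], this covers the subgroups from Table 3 that we use to build chains, with two exceptions.

- The complexifications of $U(z/2)$ and $SU(x)\times SU(y)\times\mathbb T$ have only two proper overgroups. These are opposite parabolic subgroups, interchanged by complex conjugation. So both real groups are maximal.
- A tensor product $M=SO(W)\times SO(W')$ of simple groups is maximal even if a factor is $SO(3,1)$. The complement of $\operatorname{Lie}M$ is the sum of the non-isomorphic irreducible real modules $\Lambda^2W\otimes S_0^2W'$ and $S^2_0W\otimes\Lambda^2W'$. The identity $[v\otimes s,v\otimes t]=v^2\otimes[s,t]$ shows that a subalgebra containing $\operatorname{Lie}M$ and one of them contains the other.

The pairs $H\prec G$ with $H$ not absolutely simple are among the entries with $z=h_m$. They are $SL_m(\mathbb C)$ for $m\ge3$, $SO_m(\mathbb C)$ for $3\le m\ne4$, and $Sp_m(\mathbb C)$ for even $m\ge4$.

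Now let $H$ be absolutely simple, and let $V$ be a non-trivial irreducible module with an invariant Hermitian form. Let $G\ge H$ be the corresponding real form of $SO(V)$, $Sp(V)$ or $SL(V)$, according as $V$ is orthogonal, symplectic or not self-dual. The signature of the form is given by Weyl's dimension formula and its analogue in [7].

**Theorem 2.2** (Dynkin, Theorem 1.5 and Table 1 of [5]). Suppose $H\neq G$. Then $H(\mathbb C)$ is maximal in $G(\mathbb C)$ unless $(H(\mathbb C),V)$ lies in an explicit list of four series and fourteen further cases. The list has no entry of type $D_4$. Its entries of types $A_2$, $B_3$ and $G_2$ are, respectively, $2\omega_1+\omega_2$ (up to duality), $t\omega_3$ and $t\omega_1$, where $t\ge2$.

In a listed case, $H$ is maximal exactly when none of Dynkin's intermediate groups is defined over $\mathbb R$. For compact $B_3$ and $G_2$ the intermediate groups are the compact $D_4$ and $B_3$. So, for even $p>8$, there exists $H\prec SO(p)$ of type $B_3$ or $G_2$ if and only if $p\in\mathcal D$.

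For a module of signature $(p,q)$ with $p\ge q$ we write $n=p+q$ and $\delta=p-q$.

**Lemma 2.3.** The irreducible modules of $SU(2,1)$ with a given $\delta\ge1$ have the degrees $\delta|\delta^2-t^2|$, where $t\ge0$ and $t+\delta$ is odd. The self-dual ones correspond to $t=0$.

*Proof.* The highest weight $(u-1)\omega_1+(v-1)\omega_2$ gives $n=uv(u+v)/2$. The number $\delta$ is the absolute value of the character at $\operatorname{diag}(1,1,-1)$. By Weyl's character formula it is 0 if $u$ and $v$ are even. Otherwise it is half the unique even number among $u$, $v$, $u+v$. The other two numbers then have the form $t+\delta$ and $|t-\delta|$. ∎

**Lemma 2.4.** Let $H\prec G$, where $G$ is a non-compact group $SO(z)$, $SU(z)$ or $Sp(z)$. Let $V$ have Hermitian signature $(p,q)$ with $p\ge q$.

(i) If $q\le7$ and $\delta\ge4$, then the pair is in Table 4.

(ii) If $G=SO(c,7)$ with $c$ odd, then $H\sim SO(7,1)$.

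**Table 4.**

| $H$ | $G$ | $H$ | $G$ |
|---|---|---|---|
| $SO(4,1)$ | $SO(10,4)$ | $SU(3,1)$ | $SU(7,3)$, $SU(13,7)$ |
| $SO(5,1)$ | $SO(10,5)$, $SO(15,5)$ | $SU(4,1)$ | $SU(11,4)$ |
| $SO(6,1)$ | $SO(15,6)$, $SO(21,6)$ | $SU(5,1)$ | $SU(10,5)$, $SU(16,5)$ |
| $SO(7,1)$ | $SO(21,7)$, $SO(28,7)$ | $SU(6,1)$ | $SU(15,6)$, $SU(22,6)$ |
| $Sp_4(\mathbb C)$ | $SO(10,6)$ | $SU(7,1)$ | $SU(21,7)$, $SU(29,7)$ |
| $Sp(2,1)$ | $Sp(5,2)$ | $SO^*(10)$, $SL_4(\mathbb C)$ | $SU(10,6)$ |
| $SL_3(\mathbb H)$ | $Sp(7,3)$ | | |

*Proof.* The signatures $h_m$ give only the entries $Sp_4(\mathbb C)$ and $SL_4(\mathbb C)$. So let $H$ be absolutely simple.

Table 5 lists the non-natural modules with $n\le20$, together with the values of $\delta$ for the non-compact forms. Each value is the absolute trace of a suitably normalised operator inducing the Cartan involution (see [7]).

**Table 5.** Entries are $n:\delta$.

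| Type | Modules |
|---|---|
| $A_2$ | $6:2$; $\ 8:0,2$; $\ 10:2$; $\ 15:1$; $\ 15:3$ |
| $B_2$ | $10:2$; $\ 14:2,6$; $\ 16:0$; $\ 20:0$ |
| $G_2$ | $7:1$; $\ 14:2$ |
| $A_3$ | $10$ (not self-dual) $:2,4$; $\ 15:1,3,5$; $\ 20:0,2$; $\ 20:2,4,10$; $\ 20:0,6$ |
| $B_3$, $B_4$ | $8:0$; $\ 16:0$ |
| $C_3$ | $14:2$; $\ 14$ (symplectic) $:0,6$ |
| $A_4$ | $10:2$; $\ 15:3,7$ |
| $A_5$ | $15:1,3,5$; $\ 20:0,4,8$ |
| $D_5$ | $16:0,4$ |

This proves both parts for $n\le20$. Assume now that $n\ge21$ and $q\le7$, and write $V=V(\omega)$. For a real cocharacter $h$ of $H$, let $N(\omega)$ be the dimension of the sum of the positive eigenspaces of $h$ on $V(\omega)$. This subspace is totally isotropic, so $N(\omega)\le7$.

Suppose $H$ is split, and take $h$ generic. The zero weight space $V_0$ is spanned by the images of the spaces $V_\alpha$ with $\alpha$ simple. For each root length there are at least three times as many roots as simple roots. Hence $\dim V_0\le n/4$ and $N(\omega)\ge3n/8>7$.

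Lemma 2.3 excludes $SU(2,1)$. Every remaining exceptional group contains a non-compact $F_4$ (see §3 of [10]), and hence a non-compact $B_4$. Every non-trivial $F_4$-module has the short roots as weights. These include the 16 spin weights of $B_4$, so $N(\omega)\ge8$ for $h=\epsilon_1$.

For the remaining classical groups take the dominant cocharacter

- $h=\epsilon_1$ for $SO(a,b)$ with $m=a+b\ge5$;
- $h=\epsilon_1-\epsilon_m$ for $SU(a,b)$ with $m=a+b\ge4$;
- $h=\epsilon_1+\epsilon_2$ for $Sp(a,b)$ of rank $r\ge3$ and for $SO^*(2r)$ with $r\ge5$;
- $h=\epsilon_1+\epsilon_2-\epsilon_{2r-1}-\epsilon_{2r}$ for $SL_r(\mathbb H)$ with $r\ge3$. Here $V$ must be self-dual.

First let $\omega$ be fundamental. In the first two cases spin modules have $N=n/2$, and $\Lambda^j$ has $N=\binom{m-2}{j-1}$. This leaves only $\Lambda^2$, up to duality. In the third case $r\ge4$, and half-spin modules have $N=n/4\ge8$. The other modules have all $\pm\epsilon_i\pm\epsilon_j$, or all $\pm\epsilon_i\pm\epsilon_j\pm\epsilon_l$, as weights, so $N\ge9$. In the fourth case $V=\Lambda^r$ with $r\ge4$, and $N\ge14$.

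Now let $\omega=\omega'+\omega''$ with both summands dominant and non-zero. Cartan multiplication by a highest weight vector of $V(\omega'')$ embeds $V(\omega')$ in $V$ and raises the eigenvalues of $h$. As $h$ is conjugate to $-h$, we obtain
$$\dim V(\omega')-N(\omega')\le N(\omega)\le7.$$
So $V(\omega')$ is a natural module or its dual, a spin module of degree at most 8, or a module of degree 10 for $B_2$, $A_3$ or $A_4$. Also $H\not\sim SO^*(2r)$. This holds for every decomposition of $\omega$, and $n\ge21$. Hence $\omega$ is a sum of two fundamental weights and the type is not $B_2$ or $A_3$.

Apart from symmetric squares and adjoint modules, the following remain, up to graph automorphisms.

- In types $B_3$ and $D_4$ there are modules with half-integral weights, where $N=n/2$, and the modules $\Lambda^3$ and $\Lambda^4_\pm$, where $N\ge10$.
- In type $A_4$ there are $\omega_1+\omega_2$, $\omega_1+\omega_3$, $2\omega_2$ and $\omega_2+\omega_3$. Counting distinct weights gives $N\ge10$ for each.

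So $V$ is adjoint, or it is the exterior or symmetric square (traceless, in the orthogonal case) for $SO(a,b)$ or $SU(a,b)$. An adjoint module has signature $(\dim K_H,\dim H/K_H)$, which leaves $SO(6,1)$ and $SO(7,1)$. For the squares, one entry of the signature is $ab$ and the other exceeds 7. So $b=1$ and $a\le7$, as in Table 4. ∎

### 2.2 Length

Let $k$ be perfect. We write $H\sqcap P$ for the identity component of the reduced intersection of $H$ and $P$, which is again a subgroup. A connected unipotent $k$-group is split (§15 of [1]), so its length is its dimension. The second assertion below is Lemma 2.1(ii) of [3] when $k$ is algebraically closed.

**Lemma 2.5.** For subgroups $H,P$ of $G$ we have $l(H)\le l(H\sqcap P)+\dim G/P$. If $P$ is normal, then $l(G)=l(P)+l(G/P)$.

*Proof.* Along a chain $(H_i)$ we have $\dim H_i=\dim(H_i\sqcap P)+\dim H_iP/P$. Neither summand increases, so every step lowers at least one of them. This gives both upper bounds. When $P$ is normal, the lower bound follows by concatenating chains. ∎

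### 2.3 Depth

Here $k=\mathbb R$. A *shortest chain* is an unrefinable chain of minimal length. Quotients are taken up to isogeny.

**Theorem 2.6** ([4]; Theorem 2 and §4 of [10]).

(i) The simple groups of depth 2 are $A_c$ and $A_s$. Those of depth 3 are $SL_2(\mathbb C)$ and the compact and quasisplit forms of $A_2$, $B_r$ $(r\ge4)$, $C_r$ $(r\ge2)$, $G_2$, $F_4$, $E_7$, $E_8$. A simple group of depth 3 has a maximal $A_c$ if it is compact, and a maximal $A_s$ otherwise.

(ii) The other compact or quasisplit absolutely simple groups have depth 4, except that those of type $A_6$ have depth 5. The depth of a simple complex group, viewed as a real group, exceeds that of its compact form by 1. All simple groups outside (1.1) have depth at most 6.

(iii) For $SO^*(2m)$ and $Sp(p,q)$ we have $\lambda\le\mu$. Also $\lambda(SO(p,q))\le8$, and $\lambda(SO(p,q))\le7$ unless $q=7$ and $p\ge14$ is even.

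If $X$ is non-compact and simple of depth 3, then $K_X$ is never simple of depth 3. Moreover $K_X\sim A_c$ exactly when $X$ is $SL_2(\mathbb C)$ or $SL_3(\mathbb R)$. Note also that every $H$ in Table 4 has depth at least 4.

For a Levi decomposition $G=U\rtimes L$, let $\rho(G)$ be $\dim Z(L)$ plus the composition length of the real $L$-module $\operatorname{Lie}U$. A proper parabolic subgroup of a simple group has $\rho\ge2$. Part (i) of the next lemma is a version of Lemma 2.5 of [3].

**Lemma 2.7.** (i) If $1\ne N\trianglelefteq G$ then $\lambda(G/N)+1\le\lambda(G)\le\lambda(G/N)+\lambda(N)$.

(ii) $\lambda(G)=\rho(G)+\lambda(L')$.

*Proof.* (i) Let $A>B$ be a step of an unrefinable chain with $AN\ne BN$. Then $B(A\sqcap N)$ is proper in $A$. So $A\sqcap N=B\sqcap N$, and $BN/N$ is maximal in $AN/N$. These steps give an unrefinable chain of $G/N$, and at least one more step is needed to reduce $N$. The upper bound is clear.

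(ii) Refine the lower central series of $U$ to a series $(U_i)$ of normal subgroups of $G$ with $L$-irreducible factors. Then $U_{i+1}L$ is maximal in $U_iL$. Every non-trivial real torus has a subtorus of codimension one. So we reach $L'$ in $\rho(G)$ steps. The radical has a series of $\rho(G)$ non-trivial normal subgroups of $G$, so (i) gives the lower bound. ∎

Our main tool is the following.

**Lemma 2.8.** Let $X,Y$ be simple with $\lambda(X\times Y)<\lambda(X)+\lambda(Y)$. Then there are chains of maximal subgroups $X=X_0>\dots>X_i$ and $Y=Y_0>\dots>Y_j$ such that $X_i$ and $Y_j$ have a common simple quotient $C$, and
$$\lambda(X\times Y)=i+j+\lambda(X_i\times Y_j)\ge\lambda(X)+j+1.\tag{$*$}$$
If equality holds in $(*)$, then $Y_j\sim C$ and $X_0,\dots,X_i$ begin a shortest chain of $X$. The same holds with the roles of $X$ and $Y$ exchanged.

*Proof.* Let $A,B$ be groups, not both trivial, with no common simple quotient. We claim that $A\times B$ has a shortest chain whose first step changes only one factor. If the radical is non-trivial, take the chain in the proof of Lemma 2.7(ii). Otherwise every maximal subgroup has this form, by Goursat's lemma.

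Apply the claim repeatedly, starting from $X\times Y$. By hypothesis we do not reach the trivial group, so a common simple quotient appears. Finally $i+\lambda(X_i)\ge\lambda(X)$, and Lemma 2.7(i) gives $\lambda(X_i\times Y_j)\ge\lambda(X_i)+1$, strictly unless $Y_j$ is simple. ∎

Conversely, suppose a simple group $C$ is reached from $X$ in $i$ maximal steps and from $Y$ in $j$ maximal steps. The diagonal of $C\times C$ is maximal, so
$$\lambda(X\times Y)\le i+j+1+\lambda(C).\tag{$**$}$$

**Corollary 2.9.** Let $X,Y$ be simple with $\lambda(X)\ge\lambda(Y)$.

(i) If $X\sim Y$ then $\lambda(X\times Y)=\lambda(X)+1$.

(ii) If $X\not\sim Y$ and $\lambda(X)\le3$, then $\lambda(X\times Y)=\lambda(X)+\lambda(Y)-\varepsilon\ge4$. Here $\varepsilon=1$ if both groups are compact, or both are non-compact, or one is $SL_2(\mathbb C)$ or $SL_3(\mathbb R)$. Otherwise $\varepsilon=0$.

(iii) If $X\not\sim Y$, $\lambda(X)\ge4$ and $\lambda(X\times Y)\le5$, then $\lambda(X)=4$ and $\lambda(X\times Y)=5$. Moreover $Y\sim X_1$ or $Y\sim X_2$ for some shortest chain of $X$.

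*Proof.* Part (i) follows from Lemma 2.7(i) and $(**)$.

In (ii), the upper bound for $\varepsilon=1$ is $(**)$ with $C$ of type $A_1$. Suppose Lemma 2.8 applies. By symmetry we may take $j\ge1$. Then $j=1$ and $\lambda(Y)=3$, and equality holds in $(*)$. So $C$ is maximal in $Y$, and either $C\sim X$ or $C$ is a maximal subgroup of $X$ of type $A_1$. The remarks after Theorem 2.6 now give $\varepsilon=1$.

In (iii), equality holds in $(*)$ with $j=0$. So $Y$ is a quotient of a term $X_i$ of a shortest chain, with $i\in\{1,2\}$. If $X_i$ is not simple, then $i=1$ and $Y$ has type $A_1$. In that case $X_1$ is $Y\times Y$ or the product of $Y$ with a one-dimensional torus, and we can choose $X_2\sim Y$. ∎

**Lemma 2.10.** Let $M$ be a maximal subgroup of a simple group $X$.

(i) If $X$ is non-compact and $M$ has a compact simple quotient $C$ with $\lambda(M)\le\lambda(C)+1$, then $M$ is conjugate to $K_X$.

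(ii) If $M$ is not simple and has a simple maximal subgroup $C$, then $C$ is a quotient of $M$.

*Proof.* (i) By Lemma 2.7, $M$ is $C$, $C\times T$ or $C\times C'$, with $T$ a one-dimensional torus and $C'$ simple. If $T$ were split, $M$ would lie properly in a proper parabolic subgroup. By $(*)$, $C'$ is a quotient of a subgroup of $C$. So $M$ is compact.

(ii) Let $N$ be a proper non-trivial normal subgroup of $M$. Either $M=NC$, or $N=C$ is an almost direct factor. ∎

**Lemma 2.11.** Let $X=SO(x)$ or $SU(x)$ have depth 4, with $\delta_x\ge1$. Let $M$ be a maximal subgroup of depth 3.

(i) If $X=SO(x)$ with $n_x\ge6$, then $M\prec X$, or $M$ is a neighbour of $X$, or $(X,M)$ is $(SO(6),A_c^2)$ or $(SO(4,2),A_s^2)$.

(ii) If $X=SU(x)$ is non-compact, then either $SU(2,1)\sim M\prec X$, or $M=SO(x)$. In the latter case $\delta_x=1$ or $X=SU(3,1)$.

*Proof.* In both cases $X$ has rank at least 3. By Lemma 2.7, Corollary 2.9 and Theorem 2.1, $M$ is simple, $A_c^2$ or $A_s^2$. Part (i) follows from Table 3.

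In (ii), let $M\prec X$. By maximality $V$ is not self-dual for $M$, so $M$ has type $A_2$. It is not $SL_3(\mathbb R)$, whose Hermitian modules are self-dual. The other possibilities are read off from Table 3. ∎

## 3 Proof of Theorem 1

We argue by induction on $\dim G$. By Lemma 2.5 we may assume that $G$ is semisimple. We may also assume $s(G)\ge1$, since otherwise $P=G$.

Put $\Lambda=s(G)+l(P)$. As in [3] and [10], the standard parabolic subgroups give $l(G)\ge\Lambda$. Every proper parabolic subgroup $Q$ contains a conjugate of $P$ and has $s(Q)<s(G)$. So $l(Q)<\Lambda$ by induction.

Let $H$ be any proper subgroup of $G$. We must show that $l(H)<\Lambda$.

**Case (A): $H$ has no non-trivial unipotent subgroup.** Let $U=R_u(P)$. Then $H\sqcap P$ maps to $P/U$ with finite kernel, and $\dim G/P=\dim U$. By Lemma 2.5,
$$l(H)\le l(P/U)+\dim U=l(P)<\Lambda.$$

**Case (B): $R_u(H)\ne1$.** Over a perfect field, a subgroup of a reductive group that normalises a non-trivial unipotent subgroup lies in a proper parabolic $k$-subgroup [2]. So $l(H)<\Lambda$.

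**Case (C): $H$ is reductive and has a non-trivial unipotent subgroup.** By the same theorem, $H$ has a proper parabolic subgroup. Choose a maximal one, $Q_H$. The inductive hypothesis for $H$ and for $Q_H$ gives $l(H)=l(Q_H)+1$.

The group $Q_H$ is the parabolic subgroup of $H$ attached to some $k$-cocharacter. That cocharacter defines a proper parabolic subgroup $Q\ge Q_H$ of $G$. If $Q=Q_H$, then $H$ would be both parabolic and reductive, and hence equal to $G$. Therefore $l(H)=l(Q_H)+1\le l(Q)<\Lambda$.

This proves the first formula. If $G$ is reductive, then $P=U\rtimes C_G(S)$ with $\dim U=|\Phi^+|-|\Phi_0^+|$. The subtori of $Z$ correspond to the Galois submodules of $X_*(Z)\otimes\mathbb Q$. The second formula now follows from Lemma 2.5. ∎

## 4 Proof of Theorem 2

Let $\nu(G)$ be the minimum in Theorem 2. Write $o(x)=\lambda(SO(x))$ and $u(x)=\lambda(SU(x))$.

We first show that $\lambda(G)\le\nu(G)$. By Theorem 2.6, the only orthogonal entries of Table 1 that need proof are those with $\mu\le6$. They come from the following maximal subgroups, using $(**)$.

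- If $q\le3$, or $p$ and $q$ are good, use $K_G$. The exception is $(6,2)$, for which we use $SO(3,1)^2$.
- If $p-q\le4$, or $q=4$ and $p$ is good, use a neighbour.
- For $(2q,q)$ and $(13,7)$, use the tensor products $SO(2,1)\times SO(q)$ and $SO(4,1)\times SO(3,1)$.

The unitary entries of Table 1 follow from row U0. Rows S and U0 are clear. In O1 and U1 we remove the coordinates of $y$ one at a time, at a cost of one step and two steps respectively. For O2 we use $SO(x)^2$ or $U(x)$. For O5 we apply $(**)$ to $K_G$, with $C$ of type $B_3$ or $G_2$. In each remaining row we apply $(**)$ to the subgroup given by the displayed sum or tensor product.

It remains to prove $\nu(G)\le\lambda(G)$. We treat four cases.

- Case (A): $G=SO^*(2m)$ or $Sp(p,q)$.
- Case (B): $G=SO(p,q)$ and $\lambda(G)\le6$.
- Case (C): $G=SU(p,q)$ and $\lambda(G)\le7$.
- Case (D): $G=SO(p,7)$ or $SU(p,7)$, with $p\ge16$ even and $p\notin\mathcal D\cup\{22,28\}$.

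These suffice. By Theorem 2.2 we have $SO(7,1)\prec SO(21,7)$ and $SO(7,1)\prec SO(28,7)$, and also $o(7,1)\le5$. So outside Case (D), Table 1 and rows O1, O5 and U0 give $\nu(SO(p,q))\le7$ and $\nu(SU(p,q))\le8$.

Throughout, $z=(p,q)$, and $M$ is a maximal subgroup with $\lambda(M)=\lambda(G)-1$.

### Case (A)

Since $\mu(G)\le6$, we may assume $\lambda(M)\le4$. A parabolic subgroup has $\rho\ge2$ and $\lambda(L')\ge3$, so $M$ is reductive.

Suppose $M(\mathbb C)$ is simple and irreducible. Then $M$ is non-compact, and it commutes with an antilinear map $J$ satisfying $J^2=-1$. If $M$ were quasisplit, $J$ would preserve a highest weight line, which is impossible. So $\lambda(M)=4$, and row S applies.

Now consult Table 3. The non-compact groups $Sp(x)$ and the groups $SO^*(2b)$ with $b\ge2$ have depth at least 4. So they are not proper factors of $M$. By Theorem 2.6 and Corollary 2.9, only the following remain:

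- $SO_m(\mathbb C)<SO^*(2m)$ with $m$ good;
- $K_G<Sp(p,q)$ with $q\in\{1,p\}$, and $Sp_{2p}(\mathbb C)<Sp(p,p)$;
- $U(2,1)<Sp(2,1)$, and $Sp(1)\times SO(p,1)<Sp(p,1)$ with $p\le3$.

In each of these $\lambda(M)=4$ and $\mu(G)=5$.

### Case (B)

We use induction on $p+q$. Here $\lambda(M)\le5$.

Let $M$ be the stabiliser of an isotropic $t$-space. If $t=1$ then $\lambda(M)=o(p-1,q-1)+2>o(p-1,q)$, contrary to the choice of $M$. If $t\ge2$ then $\rho(M)\ge3$ and $\lambda(L')\ge4$, so $\lambda(M)\ge7$.

If $M\prec G$, row O1 applies. If $M=U(x)$, then $u(x)=4$ and O2 applies. A subgroup $Sp(x)\times Sp(y)$ has a factor in (1.1), so its depth is at least 6 by Case (A).

Let $M$ be a neighbour of $G$. If $M$ is compact or quasisplit, then $\mu(G)\le\lambda(M)+1$ by Table 1. Otherwise, by induction, either $\lambda(M)=\mu(M)$ or $\lambda(M)$ comes from O1. In the first case Table 1 gives $\mu(G)\le\mu(M)+1$, because $\mu(M)\le5$. In the second case O1 applies to $G$.

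Let $M=SO(x)\times SO(y)$ with $z=x+y$. If $n_y=2$, then some neighbour has depth at most $o(x)+1=\lambda(M)$. If $SO(y)\sim C^2$ with $C$ of type $A_1$, and $n_x\ge3$, then some neighbour has depth at most $\lambda(SO(x)\times C)+1\le\lambda(M)$. In both situations we may replace $M$ by that neighbour.

So we may assume that $M=X\times Y$, where $X=SO(x)$ and $Y=SO(y)$ are simple, $\lambda(X)\ge\lambda(Y)$, and $z=x+y$ or $z=x\otimes y$. We go through the parts of Corollary 2.9, recalling that $G$ is neither compact nor quasisplit.

**(i)** $X\sim Y$. If $\lambda(X)=4$ then O2 or O3 applies. Otherwise $X=SO(3,1)$, $\lambda(G)=5$, and $z$ is $(6,2)$ or $(10,6)$. The first has $\mu=5$. For the second, O1 with $H=Sp_4(\mathbb C)$ gives the value 5.

**(ii)** $X\not\sim Y$ and $\lambda(X)\le3$. Each factor is $SO(m)$ with $m$ good, $SO(t+1,t)$, or $SO(3,1)$. We may assume that the factors are as in one of the following lines.

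- Both are compact. Then $p$ and $q$ are good, and $\lambda(M)=4$ only if $q=3$.
- Both are non-compact. Then $\delta_z=3$.
- They are $SO(m)$ and $SO(3,1)$. Then $z$ is $(m+3,1)$, $(m+1,3)$ or $(3m,m)$, and $\lambda(M)=4$ only if $m=3$.
- They are $SO(m)$ and $SO(t+1,t)$. Then either $m=3$ and $\delta_z\le4$, or $t=1$ and $z$ is $(m+2,1)$, $(m+1,2)$ or $(2m,m)$. Here $\lambda(M)=4$ only if $z$ is $(5,1)$ or $(6,3)$.

In every line $\mu(G)\le\lambda(M)+1$.

**(iii)** $\lambda(X)=4$, $\lambda(G)=6$, and $Y\sim X_1$ or $X_2$. If $X_1\prec X$ then O4 applies. If $\delta_x\le1$, then $Y$ is non-compact or is $SO(3)$, so $\delta_z\le4$. Otherwise Lemma 2.11(i) leaves the following.

- $X$ is compact. Then $Y=SO(3)$ and $q=3$, since $Y=SO(n_x-1)$ would make $G$ compact or split.
- $X=SO(4,1)$, and $Y$ is $SO(3)$, $SO(2,1)$ or $SO(3,1)$. Then $q\le3$, or $z$ is $(9,6)$ or $(13,7)$.
- $X=SO(m,1)$ with $m$ good, and $Y$ is $SO(m)$ or $SO(3)$. Then $q\le3$, or $z$ is $(m,4)$ or $(m^2,m)$.
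- $\delta_x=2$ and $\delta_y=1$. Then $\delta_z=3$.

In all these cases $\mu(G)\le6$. This completes Case (B), and the argument also proves the following.

**Remark 4.1.** Suppose that $\lambda(G)=5<\mu(G)$, that $z\ne(10,6)$, and that no neighbour of $G$ has depth 4. Then every maximal subgroup $M$ of depth 4 satisfies $M\prec G$.

### Case (C)

We again use induction on $p+q$. Here $\lambda(M)\le6$. We need the following observation, valid for $n_x,n_y\ge2$:
$$\text{if } x\otimes y=(p,7) \text{ with } p\ge14, \text{ then up to order } \{x,y\}=\{(7,0),(p/7,1)\}.\tag{4.2}$$
Indeed, if $ad+bc=7$ with $a>b\ge1$ and $c>d\ge1$, then $(a-b)(c-d)\le6$.

Let $M$ be the stabiliser of an isotropic $t$-space, so that $\rho(M)\ge4$. If $t=1$ then $\lambda(M)\ge u(p-1,q-1)+4>\lambda(U(p-1,q))$, contrary to the choice of $M$. If $t\ge2$ then $\lambda(M)\ge8$.

If $M$ is $SO(z)$ or $Sp(z/2)$, or if $M\prec G$, then U0 or U1 applies.

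Let $M=U(x)$ with $n_x=n_z-1$, so that $\lambda(G)=u(x)+2$. If $u(x)\ge o(x)$, then $o(z)+1\le\lambda(G)$ and U0 applies. Otherwise $SU(x)$ is in (1.1). As $u(x)\le5$, induction shows that $u(x)$ comes from U1. Then U1 applies to $G$.

From now on $X=SU(x)$ and $Y=SU(y)$, with $n_x,n_y\ge2$ and $\lambda(X)\ge\lambda(Y)$.

**Sums.** Let $z=x+y$. Then $\lambda(X\times Y)=\lambda(G)-2\le5$. If $\lambda(X)\le3$, then $n_z\le6$ and $\mu(G)\le5\le\lambda(G)$. So let $\lambda(X)=4$ and $\lambda(G)=7$.

If $X\sim Y$, then $z=2x$ and $\mu(G)\le7$. Otherwise $Y\sim X_1$ or $X_2$, so $n_y\le3$. If $X$ is compact or is $SU(3,1)$, then $q\le3$. If $\delta_x\le1$, then $\delta_z\le4$. In these cases $\mu(G)\le7$. In the remaining case Lemma 2.11(ii) gives $SU(2,1)\sim X_1\prec X$. Then $Y$ is $SU(2,1)$ or $SU(1,1)$, and U4 applies.

**Tensor products.** Let $z=x\otimes y$, so that $\delta_x\delta_y\ge2$. If $X\sim Y$ then U2 applies, so assume $X\not\sim Y$. If $\lambda(X)\le3$, then $z$ is $(4,2)$ or $(6,3)$. Here $o(z)=4$, using $SO_3(\mathbb C)\prec SO(6,3)$, and U0 applies. So let $\lambda(X)\ge4$.

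Suppose $\lambda(M)=5$. Then $Y\sim X_1$ or $X_2$, and $X$ is non-compact. By Lemma 2.11(ii), either $Y=SU(2,1)\prec X$ and U3 applies, or $Y=SU(2)$. In the latter case $\delta_z=2$ or $z=(6,2)$, so $\mu(G)\le6$.

Suppose $\lambda(M)=6$ and $n_z$ is even. Then $\mu(G)\le7$ unless $q=7$ and $p\ge15$. In that case (4.2) gives $M=SU(7)\times SU(p/7,1)$. As $SU(7)$ has depth 5, $(*)$ makes the non-compact factor a quotient of a subgroup of $SU(7)$, which is absurd.

Finally suppose $\lambda(M)=6$ and $n_x,n_y$ are odd. Lemma 2.8 applies, and $j\le1$.

Let $j=0$. Then either $i=1$ and $Y$ is a quotient of $X_1$, or $i=2$ and $X_2\sim Y$ has depth 3. In both cases $\lambda(X_1)\le4$.

If $X_1$ is not simple, it has $Y$ as a quotient by Lemma 2.10(ii), so $n_y=3$. As $n_x$ is odd, Table 3 and Corollary 2.9 give $x=y\otimes y$. Then $G$ is compact or quasisplit, a contradiction. So $X_1$ is simple, and there are three possibilities.

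- If $i=1$, then U3 applies.
- If $i=2$ and $Y=SU(3)$, then $X_1$ is non-compact with $K_{X_1}\sim SU(3)$. So $X_1\sim SL_3(\mathbb C)$, $z=(18,9)$ and $\mu(G)=7$.
- If $i=2$ and $Y=SU(2,1)$, then either $X_1\prec X$ and U6 applies, or $Y\prec X_1=SO(x)$. In the second case O4 gives $o(z)\le6$, and U0 applies.

Let $j=1$. Then equality holds in $(*)$. So $\lambda(X)=4$, $Y_1\sim C$, and $X_i$ lies on a shortest chain.

If $X$ is non-compact, Lemma 2.11(ii) shows that $X_1$ is $SO(x)$ or $SU(2,1)$, and that $C$ is non-compact. If $X$ were compact, then $Y_1$ would be $K_Y$, which is not simple. So $X$, $C$ and $Y$ are all non-compact.

- If $i=0$, then $X\prec Y$ and U3 applies.
- If $i=1$, then $C\sim SO(x)$ would force $X\sim Y$, by Lemma 2.11(ii). So $C\sim SU(2,1)$, and U5 applies.
- If $i=2$, then $Y=SU(2,1)$ and $\delta_x\ge2$. So $Y\prec X$, and U3 applies.

### Case (D)

We must show that $o(p,7)=8$ and $u(p,7)=9$.

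We first record what Cases (B) and (C) give for $x=(a,b)$ with $1\le b\le7$. The only rows that can give a value at most 5 are O1, U0 and U1. So Lemma 2.4 yields the following.

- **(F1)** If $a-b\ge4$ then $u(x)\ge5$, and $o(x)=4$ only if $b=1$ and $a$ is good.
- **(F2)** If $a-b\ge5$ and $o(x)=5$, then $b=1$, or $b\le3$ and $a$ is good, or $x$ is $(10,4)$, $(10,5)$ or $(15,5)$.
- **(F3)** If $a-b\ge5$ and $u(x)=5$, then $b=1$ and $a$ is good, or $x=(13,7)$.

In particular $o(a,1)=5$ and $u(a,1)=6$ when $a\ge6$ is not good.

**Lemma 4.3.** If $w=(p-1,7)$ or $w=(p,6)$, then $o(w)\ge7$ and $u(w)\ge7$.

*Proof.* The number $\delta_w$ is even and at least 8, and both groups have $\mu\ge7$. By Cases (B) and (C), it suffices to exclude values at most 6 in Table 2.

In O1 and U1 we would have $n_y\le2$, so $H$ is in Table 4. The only possibility is O1 with $w=(21,7)$, but $p\ne22$. Row O2 is excluded by (F1). Rows O3 and U2 would force $w=(10,6)$.

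In O4, if $SO(x)$ is compact then the smaller entry of $w$ is $n_y$, which is good. Otherwise $\delta_x\le3$ by Lemma 2.4, and $\delta_y\le3$. So $\delta_w\le6$ or $\delta_w=9$. Both alternatives are impossible. Similarly U3 would give $\delta_w\le3$.

Finally $Sp(p/2,3)$ has depth 6, by Case (A) and Table 4. This disposes of U0. ∎

Assume now that $\lambda(M)\le6$ if $G$ is orthogonal, and $\lambda(M)\le7$ if $G$ is unitary. We treat both together, and in the unitary case we use the orthogonal conclusion to exclude $M=SO(p,7)$.

Parabolic subgroups are excluded by the estimates in Cases (B) and (C). Table 4 excludes $M\prec G$, since $p\ne28$. Lemma 4.3 excludes the neighbours and the groups $U(w)$. As in Case (B), it therefore also excludes orthogonal sums with a factor that is not simple.

If $M$ is a tensor product, then by (4.2) it is $X\times Y$ with signatures $(c,1)$ and $(7,0)$, where $c\ge6$ is even. Here $\lambda(Y)=\lambda(X)-1$ and $\lambda(M)\le\lambda(X)+1$. Lemma 2.8 gives $Y\sim X_1$, and so $Y\sim K_X$. This is false.

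So $M$ comes from a sum $z=x+y$ with simple factors $X\not\sim Y$ and $\lambda(X\times Y)\le6$. Since $p-7\ge9$, we may label the factors so that
$$x=(a,b),\qquad a-b\ge5,\qquad y=(c,7-b),\qquad a+c=p.$$
In each case below $\lambda(X)+\lambda(Y)\ge7$, so Lemma 2.8 applies.

**(i) $X$ is non-compact of depth 5.** Then $j=0$, and $Y$ is a quotient of a term $X_i$ of a shortest chain, with $i\ge1$. We go through (F2) and (F3).

Let $b\le3$. Comparing real ranks gives $c\le b$, so $a\ge13$. In the unitary case $Y=SU(1,6)$, whose depth 6 is too large. In the orthogonal case $Y$ is $SO(6)$, $SO(1,5)$, $SO(1,4)$ or $SO(3,4)$. These have depth 4, so $Y\sim X_1$. But $Y$ is not a neighbour of $X$, and Table 4 excludes $Y\prec X$.

Let $X=SO(x)$ with $x=(10,4)$, $(10,5)$ or $(15,5)$. By (F1) and Remark 4.1, $X_1$ is $SO(4,1)$ or $SO(5,1)$. So $Y$ has real rank at most 1, which forces $x=(15,5)$ and $Y=SO(1,2)$. But every shortest chain of $X_1=SO(5,1)$ passes through the compact group $SO(5)$, by Lemma 2.11(i).

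Let $X=SU(13,7)$, so that $Y=SU(c)$ with $c\ge3$. By Lemma 2.10(i), $Y$ is not a quotient of $X_1$. So $X_2\sim Y=SU(3)$, and $X_1$ is simple and non-compact by Lemma 2.10(ii). Hence $X_1\sim SL_3(\mathbb C)$, contrary to Table 3.

**(ii) $X$ is non-compact of depth 4.** By (F1), $X=SO(a,1)$ with $a\ge9$ odd, and $Y=SO(c,6)$ with $c$ odd. If $j=0$, real ranks give $c=1$. Then $\lambda(X\times Y)\ge\lambda(Y)+i+1\ge7$.

So $j=1$, and equality holds in $(*)$. Every shortest chain of $X$ passes through $SO(a)$. Hence $Y_1\sim C$ is either compact of depth at most 3, or isogenous to $X$. The first is impossible because $\lambda(K_Y)\ge4$. In the second $Y_1$ is not a neighbour of $Y$, and Tables 4 and 5 exclude $Y_1\prec Y$.

**(iii) $X$ is compact and $c=0$.** Then $i\ge1$, and $6\ge\lambda(Y)+i+1$. This rules out $Y=SU(7)$. For $Y=SO(7)$ equality holds. So $X_1\sim C$ is a quotient of a term of a shortest chain of $SO(7)$.

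By Lemma 2.11(i), $C$ has type $B_3$, $G_2$ or $A_1$. The last is impossible because $\lambda(X)=4$. So $C\prec SO(p)$ and $p\in\mathcal D$, contrary to hypothesis.

**(iv) $X$ is compact and $c\ge1$.** Then $C$ is compact, so $j\in\{1,2\}$. Note that $\lambda(K_Y)\ge5$ unless $Y=SO(1,7)$. In that case $K_Y=SO(7)$ and $a\ge15$.

If $j=1$, then $\lambda(Y_1)\le4-i\le\lambda(C)+1$. Lemma 2.10(i) gives $Y_1=K_Y=SO(7)$. So $i=0$ and $X\sim SO(7)$, a contradiction.

If $j=2$, then equality holds in $(*)$. So $X=SO(a)$ has depth 3, $c$ is odd, and $Y_2\sim C$ is $SO(a)$ or $A_c$. If $Y_1$ is compact or not simple, Lemma 2.10 gives $Y_1=SO(7)$, which has no such maximal subgroup.

So $Y_1$ is simple and non-compact, and $K_{Y_1}\sim C$ has depth at most 3. But by Theorem 2.1 and Lemma 2.4(ii), $Y_1$ is $SO(c-1,7)$, $SO(c,6)$, $SO_7(\mathbb C)$ or $SO(7,1)$. In each of these $\lambda(K_{Y_1})\ge4$.

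This contradiction completes the proof of Theorem 2. ∎

## 5 Proof of Theorem 3

Part (i) follows from Case (D), the upper bounds at the start of §4, and Theorem 2.6(ii). Part (ii) follows from Lemmas 2.3 and 2.11(ii) and Theorem 2.2, since Dynkin's exception in type $A_2$ has $\delta=1$.

For (iii), let $E(N)$ count the groups (1.1) with $\dim V\le N$ and $\lambda\ne\mu$. In (ii), take $3\le\delta\le N^{1/3}$ and $1\le t<\delta$. These pairs give distinct groups with $\lambda=4<\mu$. So $E(N)\gg N^{2/3}$.

For the upper bound fix $\epsilon>0$. We first count modules, by an estimate of the kind used in [6]. Weyl's formula and the weighted inequality of arithmetic and geometric means give
$$\dim V\Big(\sum a_i\omega_i\Big)\ge\prod(a_i+1)^{v_i},\qquad v_i=\sum_\beta\frac{c_i(\beta)}{\operatorname{ht}\beta}.$$
Here $\beta=\sum c_i(\beta)\alpha_i^\vee$ runs over the positive coroots. Hence $\sum_V(\dim V)^{-\sigma}\le\prod_i\zeta(\sigma v_i)$.

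In rank at least 2 we have $v_i\ge3/2$, so the sum converges for $\sigma>2/3$. In a classical type of rank $r$, the paths in the Dynkin diagram give $v_i\ge\log r$ and $v_i\ge\min(i,r-i)$. So for $\sigma=\epsilon$ the sum is bounded uniformly for all large $r$.

For large $r$, every non-trivial module of degree at most $r^3/8$ is natural, adjoint, or a constituent of an exterior or symmetric square, up to duality (Theorem 5.1 of [9]). There are $O(r)$ real forms of rank $r$. So all other modules account for $O(N^{2/3+\epsilon})$ pairs $H\prec X$ of degree at most $N$.

Call a simple classical group *shallow* if it has depth at most 5, or is unitary of depth 6. By Table 1, the number of shallow groups of degree at most $t$ is $O(t+E(t))$.

Now let $G$ be counted by $E(N)$. The groups with $q=7$ and $p$ even contribute $O(N^{2/3+\epsilon})$, by Case (D). For the others, some row of Table 2 gives a value below $\mu(G)$. This value is at most 6, or at most 7 if $G$ is unitary.

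- Row U0 reduces to the other families.
- Row U5 contributes $O(N^{2/3+\epsilon})$ groups, by the convergence above.
- In O3 and U2, $G$ is determined by a shallow group of degree at most $\sqrt N$.
- In every other row, $G$ is determined up to boundedly many choices by a pair $H\prec X$ of degree at most $N$. For O2 this holds because otherwise $\mu(G)\le6$. If $H$ has large rank and the module is adjoint or a square, then $H$ is shallow of degree $O(\sqrt N)$. The signatures $h_m$ give $O(\sqrt N)$ pairs.

Therefore $E(N)\ll N^{2/3+\epsilon}+E(c\sqrt N)$ for an absolute constant $c$. Applying this twice, and then using $E(t)\ll t^2$, gives $E(N)\ll N^{2/3+\epsilon}$. ∎
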